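# Modularity of algebraically dependent infinite products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider products $z^\nu\prod_{n\ge1}(1-z^n)^{-a(n)}$ with arbitrary integer exponents. Suppose that two multiplicatively independent products satisfy a polynomial relation, and that the exponents of one of them do not tend to zero in mean square. We prove that both products are modular units. Consequently, an integral Laurent series with a pole and leading coefficient $1$ which omits two integer values in the punctured unit disc is a modular function, unless its coefficients are at most $e^{o(\sqrt n)}$.

For identities among any number of products, we show that the exponents of the quotients are limits of even periodic functions. It follows that if the partition numbers signed by a completely multiplicative function with support of positive density vanish on a progression, then that function is an even real Dirichlet character away from finitely many primes.

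## 1 Introduction

For $f:\mathbb N\to\{0,\pm1\}$, the *signed partition numbers* $\mathfrak p(n,f)$ are the coefficients of
$$\Phi(z,f)=\prod_{n\ge1}(1-f(n)z^n)^{-1}.$$
Daniels [4] found their asymptotics when $f$ is a Legendre symbol $\chi_p$. He also proved that $\mathfrak p(n,\chi_5)$ vanishes on a residue class modulo $10$ [5], and that $\mathfrak p(n,\chi_{17})$ vanishes on four classes modulo $34$ [6].

Such a vanishing is a linear relation among the products $\Phi(\zeta z,f)$, with $\zeta$ a root of unity. Other relations among infinite products include Jacobi's quartic theta identity and the shifted partition identities of Andrews [1]. In these examples the exponents are periodic and symmetric, so the products are modular. We ask whether the existence of a relation forces this.

By a *product* we mean a function
$$F(z)=z^\nu\prod_{n\ge1}(1-z^n)^{-a(n)},\qquad \nu,\,a(n)\in\mathbb Z,\qquad \limsup|a(n)|^{1/n}\le1. \tag{1.1}$$
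These are exactly the Laurent series with integer coefficients and leading coefficient $1$ which converge and have no zeros for $0<|z|<1$. We call $F$, or $a$, *null* if $\sum_{n\le X}a(n)^2=o(X)$. A product whose exponents are nonzero on a set of positive upper density is not null.

A periodic function is *even* if its periodic extension to $\mathbb Z$ is even. For such a function $a$, of period $N$, let
$$\nu_a=-\frac N4\sum_{n=1}^Na(n)B_2(n/N),\qquad B_2(x)=x^2-x+\tfrac16 .$$
This does not depend on the choice of $N$. We call $F$ *modular* if $a$ is even and periodic, $a(N)=0$, and $\nu=\nu_a$. Then $F(e^{2\pi i\tau})$ is a monomial in Siegel functions. In particular it is a modular function for a congruence subgroup.

**Theorem 1.1.** *Let $F$ and $G$ be multiplicatively independent products, not both null. Then $F$ and $G$ are algebraically dependent over $\mathbb C$ if and only if both are modular.*

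The "if" direction is classical. The pair $z$, $1-z$ shows that the hypothesis on nullity cannot simply be dropped. Rational values of $\nu$ are covered on replacing $z$ by a power of $z$.

Kohnen [12] and Folsom [8] characterize modular units by the growth of their exponents, and Calegari, Dimitrov and Tang [3] deduce the congruence property from integrality. Those results begin with a function already known to be modular. Theorem 1.1 assumes neither a transformation law nor any periodicity.

Salem [15] proved that an integral power series whose values omit an open set is rational. The next result concerns two omitted values.

**Corollary 1.2.** *Let $F=z^{-m}+\sum_{n>-m}c_nz^n$, with $m\ge1$ and $c_n\in\mathbb Z$, converge for $0<|z|<1$ and omit two integer values there. Then either $F(e^{2\pi i\tau})$ is a modular function for a congruence subgroup, or $|c_n|\le e^{o(\sqrt n)}$.*

For $A\subset\mathbb N$ let $F_A=\prod_{n\in A}(1-z^n)^{-1}$. Shifted and shiftless partition identities are, respectively, the relations
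$$F_A-z^mF_B=1\qquad\text{and}\qquad F_A-F_B=z^m\qquad(m\ge1). \tag{1.2}$$
Garvan and Yesilyurt [9] observe that in all known nontrivial shifted identities the two sets are unions of progressions.

**Corollary 1.3.** *If either relation in (1.2) holds and $A\cup B$ has positive upper density, then for some $N$ both $A$ and $B$ are unions of pairs of nonzero classes $\pm r\pmod N$.*

### 1.1 Longer identities and signed partitions

Let $\mathcal A$ be the ring of complex power series whose coefficients grow at most polynomially.

**Theorem 1.4.** *Let $F_1,\dots,F_k$ be products with exponents $a_1,\dots,a_k$, and let $R_1,\dots,R_k\in\mathcal A$ be nonzero. Suppose that*
$$R_1F_1+\dots+R_kF_k=0$$
*and that no proper nonempty subsum vanishes. Then for all $i,j$ and $\varepsilon>0$, the function $a_i-a_j$ agrees with an even periodic function outside a set of upper density at most $\varepsilon$.*

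For multiplicative signs the conclusion can be made exact.

**Theorem 1.5.** *Let $f:\mathbb N\to\{0,\pm1\}$ be completely multiplicative, with support of positive upper density. Suppose that $\mathfrak p(n,f)$ vanishes, or is merely polynomially bounded, on a residue class modulo $m$. Then there is an even real Dirichlet character $\chi$ such that $f(p)=\chi(p)$ for every prime $p\nmid 2m$.*

## 2 Notation and preliminaries

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(\tau)=e^{2\pi i\tau}$, and let $\tau=x+iy$ lie in the upper half-plane $\mathbb H$. From section 4 to section 8, functions of $z$ are regarded as functions of $\tau$ via $z=e(\tau)$. For real $\xi$ let
$$P_\xi(\tau)=y/|\tau-\xi|^2\le 1/y .$$
Implied constants may depend on the given functions and on $\varepsilon$. The members of $\mathcal A$ are the holomorphic functions on the disc which are $O((1-|z|)^{-C})$ for some $C$.

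For $g:\mathbb N\to\mathbb C$ let $\|g\|^2=\limsup X^{-1}\sum_{n\le X}|g(n)|^2$. The Besicovitch space $B^2$ is the closure of the trigonometric polynomials in this seminorm. For $g\in B^2$ the limits
$$\hat g(\xi)=\lim X^{-1}\sum_{n\le X}g(n)e(n\xi)$$
exist, the series $\sum_\xi\hat g(\xi)e(-n\xi)$ converges to $g$ in the seminorm, and Parseval's identity holds. The *spectrum* of $g$ is the support of $\hat g$. Let $M(g,J)$ be the sum of the $J$ largest of the numbers $|\hat g(\xi)|$.

For a product (1.1) we write $\log(z^{-\nu}F)=\sum_{n\ge1} b(n)z^n$, so that
$$b(n)=\sum_{k\mid n}\frac{a(n/k)}k,\qquad a(n)=\sum_{k\mid n}\frac{\mu(k)b(n/k)}k. \tag{2.1}$$

We quote two known results. The first is a weak form of Iwaniec's bound in Jacobsthal's problem [11].

**Lemma 2.1.** *If one residue class is removed modulo each of $r\ge1$ primes, then some nonnegative integer $t\ll r^3$ remains.*

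The second is the modularity of the eta function and the Siegel functions [14, Ch. 2].

**Lemma 2.2.** *Let $a$ be an even integer-valued function of period $N$. Put $\kappa=-a(N)/2$ and $V(\tau)=e(\nu_a\tau)\prod_n(1-e(n\tau))^{-a(n)}$. Some positive power $V^m$ is a modular form of weight $m\kappa$ for a congruence subgroup, meromorphic at the cusps.*

Hence, if $\gamma\in SL_2(\mathbb Z)$ has bottom row $(c,d)$, then
$$V(\gamma w)=(cw+d)^\kappa V_\gamma(w),\qquad V_\gamma(w)=C_\gamma\, e(\sigma_\gamma w)\big(1+O(e^{-c_0\operatorname{Im}w})\big) \tag{2.2}$$
for $\operatorname{Im}w\ge\frac12$, with $C_\gamma\ne0$, $\sigma_\gamma$ real and $c_0>0$. Up to factors of modulus $1$ there are finitely many $V_\gamma$, and $\log|V_\gamma(w)|\ll\operatorname{Im}w$ in this range.

### Structure

Section 3 shows that a quotient of products in an identity is a quotient of members of $\mathcal A$. Section 4 deduces that $b$ is almost periodic. In section 5 the integrality of $a$ is used to show that the frequencies are rational and that their denominators involve few primes, which proves Theorem 1.4. Sections 6–8 combine this with the hyperbolic geometry of the curve defined by the relation, and prove Theorem 1.1. Section 9 treats signed partitions.

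Several ideas are borrowed. The Wronskian argument is that of Borel and Cartan. Section 4 belongs to Korenblum's theory [13], although we give direct proofs. The sampling in Lemma 5.1 follows Bruck and Smolensky [2], and the continuity argument in Proposition 5.3 is of the kind used by Green and Sanders [10]. Lemma 6.1 is a form of Julia's lemma.

### A comment on scope

We expect that two algebraically dependent, multiplicatively independent null products must be rational functions, but we do not prove this. Theorem 1.4 gives only approximate periodicity. Theorem 1.5 does not decide which even characters produce a vanishing.

## 3 The Wronskians

Call a function $z^\nu e^{S}$, with $\nu\in\mathbb Z$, $S$ holomorphic in the disc and $S(0)=0$, *tame* if some positive power of it is a quotient of two members of $\mathcal A$. The tame functions form a group, and if $e^{S(z)}$ is tame then so is $e^{S(\zeta z)}$ for $|\zeta|=1$.

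**Proposition 3.1.** *Let $F_i=z^{\nu_i}e^{S_i}$ be functions of this form, and let $R_i\in\mathcal A$ be nonzero. If $\sum R_iF_i=0$ and no proper nonempty subsum vanishes, then every $F_i/F_j$ is tame.*

*Proof.* We may absorb the powers of $z$ into the $R_i$. Every linear relation among the $R_iF_i$ is a sum of relations supported on minimal linearly dependent subsets. It suffices to prove tameness within such a subset. For then the subsum over each equivalence class modulo tame functions vanishes, and so there is only one class.

Let $R_1F_1,\dots,R_mF_m$ be minimally dependent. We may suppose that their sum is zero and that $F_m=1$. Let $W_j$ be the Wronskian of the $R_iF_i$ with $i\ne j$, divided by $\prod_{i\ne j}F_i$. Then $W_j\not\equiv0$ is a polynomial in the $R_i$ and in derivatives of the $R_i$ and $S_i$, and
$$F_j=\pm W_j/W_m .$$

Let $B(r)=2+\max_i\max_{|z|\le r}|S_i|$, and let $\frac12\le r<r'<1$. On the circle of radius $(r+r')/2$, Cauchy's estimates give $\log^+|W_j|\ll\log(B(r')/(r'-r))$. By Jensen's formula the mean of $\log|W_j|$ on this circle is bounded below. So the mean of $|\operatorname{Re}S_j|$ is $\ll\log(B(r')/(r'-r))$, and Schwarz's integral formula gives
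$$B(r)\ll\frac1{r'-r}\log\frac{B(r')}{r'-r}\ll\frac{B(r')^{1/2}}{(r'-r)^{3/2}}.$$

Fix $r_0<1$ and let $K=\sup_{1/2\le r<r_0}(r_0-r)^3B(r)$. Taking $r'=(r+r_0)/2$ gives $K\ll K^{1/2}$, uniformly in $r_0$. Thus $B(r)\ll(1-r)^{-3}$, and $W_j\in\mathcal A$. ∎

## 4 The boundary behavior of tame functions

**Proposition 4.1.** *Let $F=z^\nu\exp\sum b(n)z^n$ be tame. Then $b\in B^2$, the numbers $\hat b(\xi)$ are real, and*
$$M(b,J)\ll\log 2J,\qquad \lim_{y\to0}2\pi y\log|F(\xi+iy)|=\hat b(\xi). \tag{4.1}$$

Let $u=\operatorname{Re}\sum b(n)e(n\tau)$. Then $u=v_1-v_2$, where each $v_i$ is a positive multiple of $\log|W|$ for some nonzero $W\in\mathcal A$.

**Lemma 4.2.** *Let $W\in\mathcal A$ be nonzero, let $0<y_0\le\frac12$, and let $E\subset\mathbb T$ be the set of points within $\sqrt{y_0}$ of one of $J$ given points. Then*
$$\int_E\big|\log|W(x+iy_0)|\big|\,dx\ll\log 2J .$$

*Proof.* On $\mathbb T\times(0,\infty)$ define
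$$g(x,y)=\max\big\{0,\ (y-y_0)+(y-y_0)^2-\operatorname{dist}(x,E)^2\big\}.$$
This is continuous and locally a supremum of harmonic functions, so $\omega=\Delta g$ is a positive measure. It vanishes for $y\le y_0$. Its normal derivative jumps by $1$ across $E\times\{y_0\}$, so $\omega$ dominates length measure on that set.

For $y\le2$, the mass of $\omega$ below height $y$ is a one-sided derivative of the convex function $\int g(x,y)\,dx$. It is therefore $\ll\min(1,J\sqrt y)$. Hence
$$\int_{y<2}\log(3/y)\,d\omega\ll1+\int_0^2\min(1,J\sqrt y)\,\frac{dy}y\ll\log2J .$$

Let $\eta(y)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $y\le1$ and to $0$ for $y\ge2$. For $0<\delta\le1$ the function $v=\frac12\log(|W|^2+\delta)$ is smooth and subharmonic. The difference $\Delta(\eta g)-\eta\omega$ is bounded and supported in $1\le y\le2$, where $\int|v|\ll1$. Thus
$$0\le\int\eta g\,\Delta v=\int v\eta\,d\omega+O(1).$$
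Since $v^+\ll\log(3/y)$, we obtain $\int|v|\eta\,d\omega\le2\int v^+\eta\,d\omega+O(1)\ll\log2J$. Now let $\delta\to0$ and apply Fatou's lemma. ∎

Let $y\le\frac14$, and let $x_1,\dots,x_J\in\mathbb T$ be at least $y$ apart. The mean value property on discs of radius $y/2$, together with Lemma 4.2, gives
$$y\sum_{j\le J}|u(x_j+iy)|\ll\log2J. \tag{4.2}$$
In particular $u\ll1/y$, and so $\nabla u\ll y^{-2}$. If $\mathbb T$ is cut into intervals of length about $y$, the $j$th largest of the maxima of $|u|$ on these intervals is $\ll(\log2j)/(jy)$. Therefore
$$\int_{\mathbb T}|u(x+iy)|^{3/2}dx\ll y^{-1/2}. \tag{4.3}$$

**Lemma 4.3.** *For each real $\xi$ there is a real number $c(\xi)$ such that $u(\tau)=c(\xi)P_\xi(\tau)+o(1/y)$ as $\tau\to\xi$ in $\mathbb H$.*

*Proof.* Call $t\ge0$ *admissible* for $v_i$ if, for some $C>0$, one has $v_i+tP_\xi\le C\log(2/y)$ throughout $0<y\le1$. Zero is admissible. Applying Lemma 4.2 on $|x-\xi|\le y$ and letting $y\to0$ shows that the admissible values have a finite supremum $c_i$. Put $c(\xi)=c_2-c_1$.

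If the assertion fails, then by symmetry we may suppose that
$$u(\tau_j)-c(\xi)P_\xi(\tau_j)\le-3\delta/y_j$$
for some $\delta>0$ and some sequence $\tau_j=x_j+iy_j\to\xi$. Let $0<\eta<\delta$, choose admissible $t_i>c_i-\eta$, and put $\tilde v_i=v_i+t_iP_\xi$.

The harmonic function $\tilde v_1-\tilde v_2$ is at most $-2\delta/y_j$ at $\tau_j$, and its gradient is $O(y^{-2})$ uniformly in $\eta$. Also $\tilde v_2\le C\log(2/y)$. So there is $\rho\in(0,\frac1{10})$, independent of $\eta$, such that for large $j$
$$\tilde v_1(\tau)\le-\delta/y_j\qquad\text{when }|\tau-\tau_j|\le5\rho y_j. \tag{4.4}$$

On the disc $P_{x_j}>1$ one has $|\tau-x_j|^2<y<1$. Hence
$$h_j=\tilde v_1-C\log(2/|\tau-x_j|^2)$$
is subharmonic and nonpositive there. The map $w=-1/(\tau-x_j)-i$ takes this disc onto $\mathbb H$, with $\operatorname{Im}w=P_{x_j}-1$, and takes $\tau_j$ to $w_j=i(1/y_j-1)$. The region $|w-w_j|\le\rho|w-\bar w_j|$ corresponds to part of the disc in (4.4). Outside that region the maximum principle gives
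$$h_j\le-\frac{\delta}{y_j\log(1/\rho)}\log\Big|\frac{w-\bar w_j}{w-w_j}\Big|.$$

Fix $\tau$ with $P_\xi(\tau)>1$ and let $j\to\infty$. With $\delta'=2\delta/\log(1/\rho)$ we obtain
$$\tilde v_1(\tau)+\delta'P_\xi(\tau)\le\delta'+C\log(2/y^2).$$
A bound of the same form is trivial where $P_\xi\le1$. Thus $t_1+\delta'$ is admissible, which is impossible if $\eta<\delta'$. ∎

*Proof of Proposition 4.1.* We have $c(\xi)=\lim y\,u(\xi+iy)$. By (4.2), the sum of $|c(\xi)|$ over any $J$ points of $\mathbb T$ is $O(\log 2J)$. In particular $\sum|c(\xi)|^{3/2}<\infty$.

For $\delta>0$ put
$$b_\delta(n)=2\pi\sum_{|c(\xi)|>\delta}c(\xi)e(-n\xi),\qquad u_\delta=\operatorname{Re}\sum_{n\ge1} b_\delta(n)e(n\tau).$$
Near $\xi$ one has $2\pi\operatorname{Re}\sum_{n\ge1} e(n(\tau-\xi))=P_\xi(\tau)+O(1)$. By Lemma 4.3 and compactness, $|u-u_\delta|\le2\delta/y$ for all sufficiently small $y$. For small $y$ the function $u_\delta$ also satisfies (4.3), with a constant independent of $\delta$. Hence
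$$\sum_n|b(n)-b_\delta(n)|^2e^{-4\pi ny}=2\int_{\mathbb T}|u-u_\delta|^2dx\ll\delta^{1/2}/y .$$
Thus $\|b-b_\delta\|\to0$ as $\delta\to0$, and $\hat b=2\pi c$. ∎

## 5 The spectrum of the exponents

In this section $F$ is a tame product. The operator $g\mapsto g(n/k)1_{k\mid n}$ has norm at most $k^{-1/2}$ for the norm $\sup_X(X^{-1}\sum_{n\le X}|g|^2)^{1/2}$. So (2.1) shows that $a\in B^2$ and that
$$\hat b(\xi)=\sum_{k\ge1}\frac{\hat a(k\xi)}{k^2},\qquad\hat a(\xi)=\sum_{k\ge1}\frac{\mu(k)\hat b(k\xi)}{k^2}. \tag{5.1}$$
Both $\hat a$ and $\hat b$ are real. They are even because $a$ and $b$ are real. Multiplication by $k$ is $k$-to-one on $\mathbb T$, so
$$M(a,J)\le M(b,J)\sum_k\frac{\min(k,J)}{k^2}\ll\log^22J. \tag{5.2}$$
List the spectrum of $a$ as $\xi_1,\xi_2,\dots$ in order of decreasing $|\hat a|$.

**Lemma 5.1.** *For every large integer $L$ there are $\theta_1,\dots,\theta_r$ in the spectrum of $a$ with the following properties. Put*
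$$\Lambda_t=\Big\{\sum m_i\theta_i: m_i\in\mathbb Z,\ |m_i|\le L^t\Big\}\subset\mathbb T,\qquad\mathcal P_L=\{p\le L\text{ prime}:1/p\in\Lambda_8\}.$$

1. *If $|\hat a(\xi)|\ge L^{-1/2}$, then $\xi\in\Lambda_1$.*
2. *If $\xi\in\Lambda_7$ has finite order $d\le L$, then all prime factors of $d$ lie in $\mathcal P_L$.*
3. *One has $|\mathcal P_L|\ll\log^6L$.*

*Proof.* If $a$ is null, take $r=0$. Otherwise put
$$g(n)=\sum_{j\le L^4}\hat a(\xi_j)\cos2\pi n\xi_j,\qquad K=M(a,L^4).$$
By (5.2), $K\ll\log^2L$ and $\|a-g\|^2\ll L^{-3}$.

Let $r=\lceil512K^2\log L\rceil$. Choose $\theta_1,\dots,\theta_r$ independently, each equal to $\xi_j$ with probability $|\hat a(\xi_j)|/K$ for $j\le L^4$. Put
$$h(n)=\frac Kr\sum_i\operatorname{sgn}(\hat a(\theta_i))\cos2\pi n\theta_i .$$
For each $n$, Hoeffding's inequality bounds the probability that $|h(n)-g(n)|>\frac18$ by $2L^{-4}$. So for some choice the almost periodic function $\min\{1,(8|h-g|-1)^+\}$ has mean at most $2L^{-4}$. For this choice $|a-h|\le\frac13$ outside a set of upper density $O(L^{-3})$.

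Let $\rho$ be a fixed Lipschitz function which equals $m$ on $[m-\frac13,m+\frac13]$ for each integer $m$. Since $a$ is integer-valued, $a=\rho(h)$ outside the exceptional set. By Cauchy–Schwarz, $|a-\rho(h)|$ has upper mean $O(KL^{-3/2})$.

Now $\rho(h(n))=\Psi(n\theta_1,\dots,n\theta_r)$, where $\Psi:\mathbb T^r\to\mathbb R$ has Lipschitz constant $O(K/r)$ in each variable. Convolution with the Fejér kernel of degree $L$ in each variable changes $\Psi$ by $O(KL^{-1}\log L)$. Thus $a$ is within $o(L^{-1/2})$, in upper mean, of a trigonometric polynomial with frequencies in $\Lambda_1$. This proves (1).

For (2), if $p\mid d$ then $1/p=m\xi$ for some $1\le m\le d$. For (3), the subset sums of the numbers $1/p$ with $p\in\mathcal P_L$ are distinct elements of $\Lambda_9$. Hence $2^{|\mathcal P_L|}\le(3L^9)^r$. ∎

We next improve (5.2). Each frequency $\theta$ produces many frequencies $(\theta+j)/k$ of $b$, and Lemma 5.1 prevents their cancellation.

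**Lemma 5.2.** *Let $J$ be large, let $L=J^8$, and let $\lambda=\prod_{p\in\mathcal P_L}(1+1/p)$. Then*
$$M(a,J)\ll\lambda^2\ll(\log\log J)^2 .$$

*Proof.* The second estimate follows from Lemma 5.1(3) and Mertens' theorem. We first show that
$$\sum_{\theta\in\Xi}|\hat b(\theta)|\ll\lambda\qquad\text{whenever }\Xi\subset\Lambda_2,\ |\Xi|\le J. \tag{5.3}$$

Let $\theta\in\Xi$, and let $k\le J$ have no prime factor in $\mathcal P_L$. Call a solution of $k\xi=\theta$ *primitive* if $(k/p)\xi\notin\Lambda_5$ for all primes $p\mid k$. By Lemma 5.1(2), at most one solution of $p\zeta=\theta$ lies in $\Lambda_5$. So there are at least $\varphi(k)$ primitive solutions.

Suppose that $\xi$ is primitive, that $1\le k'\le L$, and that $k'\xi\in\Lambda_2$. Then $k\mid k'$. Indeed, by Bézout's identity $(k,k')\xi$ is a combination of the $\theta_i$ with coefficients at most $2L^3$ in size. If $(k,k')$ divided some $k/p$, then $(k/p)\xi$ would lie in $\Lambda_5$.

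It follows that different pairs $(\theta,k)$ have disjoint sets of primitive solutions. It also follows, by (5.1) and Lemma 5.1(1), that
$$\hat b(\xi)=k^{-2}\hat b(\theta)+O(J^{-4})$$
for primitive $\xi$. There are at most $J^3$ such $\xi$ in all, so
$$\sum_{\theta\in\Xi}|\hat b(\theta)|\sum_k\frac{\varphi(k)}{k^2}\le M(b,J^3)+O(1)\ll\log J .$$
Since $\sum_{i\ge0}\varphi(p^i)p^{-2i}=1+1/p$, the sum over the allowed $k$ is at least $\lambda^{-1}\sum_{k\le J}\varphi(k)k^{-2}\gg\lambda^{-1}\log J$. This proves (5.3).

Now let $\Xi$ consist of those $\xi_j$ with $j\le J$ which lie in $\Lambda_1$. The others contribute $O(1)$ to $M(a,J)$. For $k\le J$ one has $k\Xi\subset\Lambda_2$. By Lemma 5.1(2), the fibers of multiplication by $k$ on $\Xi$ have at most $k_0$ elements, where $k_0$ is the part of $k$ composed of primes of $\mathcal P_L$. The terms $k>J$ in (5.1) contribute $O(1)$ in total, and so
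$$M(a,J)\ll1+\lambda\sum_k\frac{\mu^2(k)k_0}{k^2}\ll\lambda^2. \qquad∎$$

**Proposition 5.3.** *Let $a$ be the exponent sequence of a tame product.*

1. *The spectrum of $a$ is rational, and $a$ is a limit in $B^2$ of even periodic integer-valued functions.*
2. *If $\sum|\hat a(\xi)|<\infty$, then $a$ is the sum of an even periodic integer-valued function and a null function.*
3. *The hypothesis of (2) holds if the primes dividing the denominators of the spectrum have a convergent sum of reciprocals.*

*Proof.* Put $J'=J\lceil\log J\rceil$. There are arbitrarily large $J$ with $M(a,J')-M(a,J)\le\frac1{16}$, for otherwise iteration would contradict Lemma 5.2. For such $J$ write $a=g+g'+g''$, where $g$ consists of the first $J$ Fourier terms and $g'$ of the next $J'-J$. Then $|g'|\le\frac1{16}$ everywhere, and by Lemma 5.2
$$\|g''\|^2\ll(\log\log J)^4/J'=o(1/J).$$

For $h\in\mathbb Z$ let $\Delta_hg(n)=g(n+h)-g(n)$ and $D(h)=\sup_n|\Delta_hg(n)|$. Suppose that $D(h)\le\frac14$. Then $|\Delta_ha-\Delta_hg''|\le\frac12$. Since $\Delta_ha$ is an integer, $|\Delta_ha|\le2|\Delta_hg''|$. Thus, for large $J$,
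$$\|\Delta_ha\|\le4\|g''\|,\qquad D(h)\le\sqrt J\,\|\Delta_hg\|\le\sqrt J\,\|\Delta_ha\|\le\tfrac18 .$$

As $D$ is even and subadditive, $\{h:D(h)\le\frac18\}$ is a subgroup of $\mathbb Z$. It is nonzero by Dirichlet's approximation theorem. For all $h$ in this subgroup,
$$|\hat a(\xi)|\,|1-e(h\xi)|\le4\|g''\|.$$
For irrational $\xi$ this gives $|\hat a(\xi)|\le2\|g''\|$, which tends to $0$ with $J\to\infty$. So the spectrum is rational. The real parts of the Fourier partial sums are even and periodic, and rounding them to the nearest integer at most doubles their distance from $a$. This proves (1).

In (2) the Fourier series converges uniformly to an even function $a_0$ with $\|a-a_0\|=0$. The nonnegative uniformly almost periodic function $\operatorname{dist}(a_0,\mathbb Z)$ has mean zero, so it vanishes. An integer-valued uniformly almost periodic function is periodic.

In (3) every $\mathcal P_L$ lies in the given set of primes, so $\lambda$ is bounded in Lemma 5.2. ∎

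Theorem 1.4 follows from Propositions 3.1 and 5.3(1).

## 6 The curve and its punctures

Let $F$ and $G$ be multiplicatively independent products, not both null, and suppose that $Q(F,G)=0$ with $Q$ irreducible.

A vanishing subsum of this relation is a multiple of $Q$ of no larger degree, so no proper nonempty subsum vanishes. The exponent vectors of $Q$ are not collinear, since otherwise a nontrivial monomial $F^iG^j$ would be constant, and hence equal to $1$. By Proposition 3.1, two independent monomials in $F$ and $G$ are tame. Therefore all monomials are tame.

Let $Y$ be the normalization of the curve $Q=0$ in $(\mathbb C^*)^2$, and let $\Theta:\mathbb H\to Y$ be the map given by $(F,G)$. We also regard monomials as functions on $Y$. Each puncture $s$ of $Y$ has a nonzero vector $\mathbf v_s=(\operatorname{ord}_sF,\operatorname{ord}_sG)$. The divisors of $F$ and $G$ are linearly independent and have degree zero, so there are at least three punctures. Thus $Y$ is hyperbolic, and by the Schwarz–Pick lemma $\Theta$ does not increase distances.

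Choose universal coverings $\pi_s:\mathbb H\to Y$ and a large constant $C_0$ such that the sets $U_s=\pi_s(\operatorname{Im}w>C_0)$ are disjoint punctured discs about the points $s$, with local coordinate $e(w)$. Put $\mathbf b=(\hat b_F,\hat b_G)$.

**Lemma 6.1.** *If $\mathbf b(\xi)\ne0$, there is a puncture $s=s(\xi)$ such that $\mathbf b(\xi)$ is a negative multiple of $\mathbf v_s$. Moreover $\Theta=\pi_s\circ\psi$ for a holomorphic $\psi:\mathbb H\to\mathbb H$ with*
$$\operatorname{Im}\psi(\tau)\gg|\mathbf b(\xi)|\,P_\xi(\tau),$$
*uniformly in $\xi$ and $\tau$.*

*Proof.* By (4.1), $\Theta(\xi+iy)$ leaves every compact set as $y\to0$. So it eventually stays in a single $U_s$. Choose the lift $\psi$ with $\operatorname{Im}\psi(\xi+iy)>C_0$ for small $y$. On this segment
$$(\log|F|,\log|G|)=-2\pi\mathbf v_s\operatorname{Im}\psi+O(1).$$
Hence $y\operatorname{Im}\psi(\xi+iy)$ tends to a limit $t>0$, and $\mathbf b(\xi)=-4\pi^2t\,\mathbf v_s$. The Herglotz representation of the positive harmonic function $\operatorname{Im}\psi$ now gives $\operatorname{Im}\psi\ge tP_\xi$. ∎

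**Proposition 6.2.** *Let $\mathbf b(\theta)\ne0$, and let $H\ne1$ be a monomial in $F$ and $G$ with $\operatorname{ord}_{s(\theta)}H=0$. Then $H$ is modular.*

*Deduction of Theorem 1.1.* Since $F$ and $G$ are not both null, (5.1) and Parseval's identity provide $\theta$ with $\mathbf b(\theta)\ne0$. So there is a modular monomial $H_1\ne1$. It has a pole at some cusp, represented by a rational number $\theta'$. By (4.1) and Lemma 6.1, $\mathbf b(\theta')\ne0$ and $\operatorname{ord}_{s(\theta')}H_1\ne0$.

Applying the proposition at $\theta'$ gives a modular monomial $H_2$ independent of $H_1$. Positive powers of $F$ and $G$ are monomials in $H_1$ and $H_2$. The conditions defining a modular product are linear in $(\nu,a)$, so $F$ and $G$ are modular.

Conversely, two modular products are meromorphic functions on a common compact modular curve, and so are algebraically dependent. ∎

*Deduction of Corollaries 1.2 and 1.3.* Two nonconstant products which differ by a nonzero constant are multiplicatively independent. For Corollary 1.3, apply Theorem 1.1 to $F_A,\ z^mF_B$ or to $z^{-m}F_A,\ z^{-m}F_B$.

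For Corollary 1.2, apply it to $F-\alpha$ and $F-\beta$, where $\alpha,\beta$ are the omitted integers. If $F-\alpha$ is null, then (2.1) gives $\log^+|F|=o(1/y)$. Cauchy's estimate with $y=\varepsilon/\sqrt n$ then gives the stated bound. ∎

We now begin the proof of Proposition 6.2. By Proposition 5.3 and (5.1), $\theta=h_0/q_0$ is a reduced fraction. Let $\mathcal Q_L$ consist of the prime $2$ and the primes in the two sets $\mathcal P_L$ belonging to $F$ and $G$. For large $L$, call a reduced fraction $\xi=h/(q_0k)$ *$L$-good* if
$$h\equiv\pm h_0\pmod{q_0},\qquad1\le k\le L^{1/8},\qquad k\text{ has no prime factor in }\mathcal Q_L .$$

If $k\nmid k'$, the order of $k'\xi$ is divisible by a prime factor of $k$. So Lemma 5.1 and (5.1) give
$$\mathbf b(\xi)=k^{-2}\big(\mathbf b(\theta)+O(L^{-1/4})\big).$$
By Lemma 6.1, nonzero values of $\mathbf b$ have only finitely many directions. Hence $\mathbf b(\xi)$ is parallel to $\mathbf b(\theta)$ once $L$ is large. Thus every $L$-good $\xi$ satisfies
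$$\operatorname{ord}_{s(\xi)}H=0,\qquad\operatorname{Im}\psi\gg k^{-2}P_\xi, \tag{6.1}$$
where $\psi$ is the lift attached to $\xi$.

## 7 The periodic part of the exponents

In this section and the next, $a$ and $b$ belong to $H$. For $\gamma\in SL_2(\mathbb Z)$ with bottom row $(c,d)$ let $|\gamma|=\max(|c|,|d|)$. If $c\ne0$ and $\xi=\gamma\infty$, then
$$\gamma w-\xi=-\frac1{c(cw+d)},\qquad P_\xi(\gamma w)=c^2\operatorname{Im}w. \tag{7.1}$$

**Lemma 7.1.** *For $\gamma\in SL_2(\mathbb Z)$ and $\operatorname{Im}w\ge\frac12$ one has*
$$\log|H(\gamma w)|\ll\big(|\gamma|(1+|\operatorname{Re}w|)\big)^\varepsilon\operatorname{Im}w .$$

*Proof.* Let $U$ be the union of the $U_s$ with $\operatorname{ord}_sH=0$. The function $\log|H|$ is bounded outside the remaining $U_s$. In one of those it is $O(\operatorname{Im}w)$ at the point $\pi_s(w)$, whose distance from $U$ is at least $\log(\operatorname{Im}w/C_0)$. So on all of $Y$,
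$$\log|H|\ll\exp\operatorname{dist}(\,\cdot\,,U).$$

If $n$ is the integer nearest to $\operatorname{Re}w$, then $w$ is within distance $\log\operatorname{Im}w+O(1)$ of $n+i$. It therefore suffices to prove that for all $\gamma$
$$\operatorname{dist}(\Theta(\gamma i),U)\le\varepsilon\log|\gamma|+O(1). \tag{7.2}$$

Since $\Theta$ has period $1$, we may suppose that $|\gamma|$ is large. After multiplying $\gamma$ on the right by one of finitely many matrices, we may also suppose that its first column is congruent to $(h_0,q_0)$ modulo $q_0^2$. Put
$$\gamma_t=\gamma\begin{pmatrix}1&0\\q_0^2t&1\end{pmatrix}.$$
Its lower left entry is $q_0k_t$, where $k_t=c/q_0+q_0dt$. The integers $c/q_0$ and $q_0d$ are coprime, so each prime divides $k_t$ for at most one class of $t$.

Take $L=|\gamma|^{16}$. By Lemmata 2.1 and 5.1(3), there is $t\ll\log^{18}|\gamma|$ such that $k_t$ has no prime factor in $\mathcal Q_L$. Then $k_t$ is odd, hence nonzero, and $\gamma_t\infty$ is $L$-good.

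By (6.1) and (7.1), $\Theta(\gamma_t(iC))\in U$ for a suitable constant $C$. The distance from $\gamma i$ to $\gamma_t(iC)$ is $O(\log(t+2))$, and (7.2) follows. ∎

**Lemma 7.2.** *There is an even periodic integer-valued function $a_0$ such that $a-a_0$ is null.*

*Proof.* Let $\xi$ have denominator $q$. Choose $\gamma$ with $\gamma\infty=\xi$ and $|d|\le c=q$. Take $w=-d/q+iT$ in Lemma 7.1 and let $T\to\infty$. By (4.1) and (7.1), $\hat b(\xi)\ll q^{-2+\varepsilon}$. Then (5.1) gives
$$\hat a(\xi)\ll q^{-2+\varepsilon}\sum_k\frac{(k,q)^2}{k^2}\ll q^{-2+2\varepsilon}.$$

Consider denominators $D\le q<2D$, with $D$ large. The fractions with $|\hat a|<D^{-3}$ contribute $O(1/D)$ to $\sum|\hat a|$. Apply Lemma 5.1 to $H$ with $L=D^6$. The remaining denominators are composed of primes from a set $\mathcal P$ of size $O(\log^6D)$. By Rankin's trick their number is at most
$$(2D)^{6/7}\prod_{p\in\mathcal P}(1-p^{-6/7})^{-1}\le(2D)^{6/7}\exp\big(O(|\mathcal P|^{1/7})\big)\ll D^{6/7+\varepsilon}.$$
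They therefore contribute $O(D^{-1/7+3\varepsilon})$. Summing over dyadic $D$ gives $\sum|\hat a|<\infty$, and Proposition 5.3(2) applies. ∎

## 8 The null part of the exponents

Let $V$ and $\kappa$ be attached to $a_0$ by Lemma 2.2, and write
$$H/V=e(\nu_1\tau)\,e^{S(\tau)},\qquad S(\tau)=\sum_{n\ge1}b_1(n)e(n\tau).$$
Here $b_1$ is related to $a_1=a-a_0$ by (2.1). Since $a_1$ is null, $S=o(1/y)$ as $y\to0$.

**Lemma 8.1.** *One has $\sum_{n\le X}|b_1(n)|\ll X^\varepsilon$.*

*Proof.* Let $\gamma$ have $c\ne0$, and put $h(w)=\log|(H/V)(\gamma w)|$. By Lemma 7.1 and (2.2),
$$h(w)\ll(|\gamma||w|)^\varepsilon\operatorname{Im}w\qquad(\operatorname{Im}w\ge\tfrac12).$$
The Poisson integral of the values of $h$ on the line $\operatorname{Im}w=\frac12$ is $O((|\gamma||w|)^\varepsilon)$.

The difference between $h$ and this integral vanishes on the line and is $O_\gamma(|w|^{1+\varepsilon})$. By reflection it is a constant multiple of $\operatorname{Im}w-\frac12$. The constant is zero, because $S=o(1/y)$ gives $h(-d/c+iT)=o(T)$. Hence $h(w)\ll(|\gamma||w|)^\varepsilon$, uniformly in $\gamma$.

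Every $\tau$ with $y<\frac12$ equals $\gamma w$ with $c\ne0$ and $w$ in the standard fundamental domain. From $y=\operatorname{Im}w/|cw+d|^2$ we get $|w|\ll 1/y$ and $|\gamma|\ll1/y$. Thus $\operatorname{Re}S\ll y^{-\varepsilon}$ for every $\varepsilon>0$.

Parseval's identity now gives $\sum_{n\le X}b_1(n)^2\ll X^\varepsilon$. By (2.1) the same bound holds for $a_1$. As $a_1$ is integer-valued, $\sum_{n\le X}|a_1(n)|\ll X^\varepsilon$. A second use of (2.1) completes the proof. ∎

*Proof of Proposition 6.2.* Let $\xi=h/(q_0k)$ be $L$-good. By (6.1), $H$ tends to a finite nonzero limit along the vertical line to $\xi$. Hence $\log|V(\xi+iy)|=o(1/y)$, and $\sigma_\gamma=0$ in (2.2) when $\gamma\infty=\xi$.

So (2.2), (6.1) and (7.1) give, whenever $k^{-2}P_\xi(\tau)$ is sufficiently large,
$$\frac HV(\tau)=C_\xi(\tau-\xi)^\kappa\Big(1+O\big(e^{-c_1k^{-2}P_\xi(\tau)}\big)\Big). \tag{8.1}$$
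Here $C_\xi\ne0$, and $c_1>0$ and the implied constant are independent of $\xi$.

Let $n$ be large, and put $y=1/n$ and $L=n^8$. There are $\gg n^{1/3}/\log n$ primes $p\in(n^{1/3},2n^{1/3}]$ with $p\nmid q_0n$ and $p\notin\mathcal Q_L$. For each of them, $\xi_j=(\theta+j)/p$ is $L$-good for all but one $j$ modulo $p$.

For these $j$, apply Cauchy's estimate to the logarithm of (8.1) on the disc of radius $y/2$ about $\xi_j+iy$. This gives
$$yS'(\xi_j+iy)=-i\kappa-2\pi i\nu_1y+O\big(e^{-c_2n^{1/3}}\big)$$
with $c_2>0$. For the remaining $j$ the left side is $O(n^\varepsilon)$, by Lemma 8.1.

Multiply by $e(-nj/p)$ and average over $j$. The main term does not depend on $j$, so
$$\sum_{m\equiv n\ (\mathrm{mod}\ p)}b_1(m)\,\frac mn\,e(m\theta/p)\,e^{-2\pi m/n}\ll n^{-1/3+\varepsilon}.$$

Now average over $p$. The terms with $m>n^2$ are negligible, and every other $m\ne n$ occurs for at most six of the primes. By Lemma 8.1 we conclude that $b_1(n)\ll n^{-1/4}$. Then (2.1) shows that $a_1(n)\to0$, so $a_1$ has finite support.

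Thus $e^S$ is a finite product of powers of factors $1-e(n\tau)$. Choose a good $\xi$ with large denominator. Then $H/V$ is holomorphic and nonzero at $\xi$, so (8.1) forces $\kappa=0$. It also shows that $H/V-C_\xi$ vanishes to infinite order at $\xi$. Hence $H/V$ is constant, and $H=V$ is modular. ∎

This completes the proof of Theorem 1.1.

## 9 The case of signed partition numbers

*Proof of Theorem 1.5.* We may suppose that $m\ge2$. Let $r$ be the given residue class, and write $\Phi(z)=\Phi(z,f)=\exp\sum b(n)z^n$. By hypothesis,
$$\sum_{\zeta^m=1}\zeta^{-r}\Phi(\zeta z)=R(z)\in\mathcal A .$$
Split this relation into minimal vanishing subsums, and apply Proposition 3.1 to the one containing $\Phi(z)$. Either $\Phi(\zeta z)/\Phi(z)$ is tame for some $\zeta\ne1$, or $\Phi$ is tame, in which case the same conclusion holds.

By telescoping, there is a prime $\ell\mid m$ such that $\Phi(z)/\Phi(\omega z)$ is tame whenever $\omega^\ell=1$. Multiply these quotients together, and divide the result by its value at $-z$. This shows that
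$$\exp\Big(2\ell\sum_{(n,2\ell)=1}b(n)z^n\Big) \tag{9.1}$$
is tame.

Put $f_0(n)=f(n)1_{(n,2\ell)=1}$. For odd $n$ one has $b(n)=\sum_{k\mid n}f(n/k)/k$. So (9.1) is the product with integer exponents $2\ell g(n)$, where
$$g(n)=\sum_{k\mid(n,2\ell)}\frac{\mu(k)}kf_0(n/k).$$
The function $g$ is multiplicative and bounded, and $f_0(n)=g(n)1_{(n,2\ell)=1}$.

By Proposition 5.3(1), $f_0$ lies in $B^2$ and has rational spectrum. It is not null, since otherwise the support of $f$ would have density zero. So $f_0$ has nonzero mean on some residue class, and by complete multiplicativity on some reduced class. Hence $f_0\bar\chi$ has nonzero mean for some Dirichlet character $\chi$, say modulo $q$.

Delange's theorem [7] states that if a multiplicative function $h$ with $|h|\le1$ has nonzero mean, then $\sum_p(1-h(p))/p$ converges. Let $\mathcal Q$ be the set of primes with $f_0(p)\ne\chi(p)$ or $p\mid2\ell q$. Since $f_0\bar\chi$ takes finitely many values, $\sum_{p\in\mathcal Q}1/p<\infty$.

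If $n_0$ is the part of $n$ composed of primes of $\mathcal Q$, then $g(n)=g(n_0)\chi(n/n_0)$. Let $N=\prod_{p\in\mathcal Q,\,p\le T}p^T$. Outside a set whose upper density tends to $0$ as $T\to\infty$, one has $n_0=(n,N)$, and then $g(n)$ is determined by $n$ modulo $qN$. So the denominators in the spectrum of $g$ involve only primes of $\mathcal Q$. By Proposition 5.3(2) and (3), $f_0$ agrees with an even periodic function $f_1$ outside a set of density zero.

Let $n\equiv\pm n'$ modulo the period of $f_1$. Choose $t$ with $f_0(t)\ne0$ such that neither $tn$ nor $tn'$ is exceptional. Then $f_0(t)f_0(n)=f_0(t)f_0(n')$. Thus $f_0$ itself is even and periodic.

Let $N_0$ be its least period. If a prime $p\mid N_0$ had $f_0(p)\ne0$, then $N_0/p$ would also be a period. If $(n,N_0)=1$, then $f_0(n)^{\varphi(N_0)}=1$. Hence $f_0$ is an even real Dirichlet character, and it agrees with $f$ at every prime not dividing $2m$. ∎
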